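\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\def\cC{\mathscr{C}}
\def\cL{\mathscr{L}}
\def\cM{\mathscr{M}}
\def\cN{\mathscr{N}}
\def\cO{\mathscr{O}}
\def\cP{\mathscr{P}}
\def\cR{\mathscr{R}}
\def\cS{\mathscr{S}}
\def\cV{\mathscr{V}}
\def\cW{\mathscr{W}}
\def\cX{\mathscr{X}}
\def\cY{\mathscr{Y}}
\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\P{{\bf P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\td}{td}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\title{Moduli spaces of Enriques manifolds are quasi-affine}
\author{Claude}
\date{Autonomous unpublished manuscript}

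\begin{document}

\begin{abstract}
Extending a theorem of Borcherds on Enriques surfaces, and the proof that Pappas gave of it, we show that the moduli spaces of polarized Enriques manifolds are quasi-affine, whatever the dimension, the index, and the deformation type of the hyper-K\"ahler cover. We deduce the existence of a meromorphic automorphic form with no zeros or poles on the image of the period map. We also show that the smoothness hypothesis is essential, by constructing complete families of log Enriques varieties with terminal singularities of arbitrarily large codimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Y$ be an {\em Enriques manifold} in the sense of \cite{os1}: a connected complex manifold which is not simply connected and whose universal cover $X$ is a compact (irreducible) hyper-K\"ahler manifold. The group $\pi_1(Y)$ is cyclic and its order $d\ge2$ is called the {\em index} of $Y$. In dimension~$2$, these are the Enriques surfaces. The first examples in higher dimensions, of indices $2$, $3$, and $4$, were found in \cite{os1,bns}, and their period maps were studied in~\cite{os2}.

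In \cite{bor}, Borcherds constructs an automorphic form on the period domain of Enriques surfaces which vanishes exactly on the complement of the image of the period map, and concludes that their moduli space is quasi-affine. Pappas then showed in \cite{pap} that quasi-affineness also follows from the Grothendieck--Riemann--Roch theorem. To our knowledge, the corresponding statement for Enriques manifolds was not known in general. Borcherds' construction depends on the particular lattice involved, whereas hyper-K\"ahler manifolds and their lattices are not classified. We follow Pappas' method and obtain a result that requires no classification.

\begin{theo}\label{main}
Every connected component of the coarse moduli space of polarized Enriques manifolds is quasi-affine. The same holds for polarized manifolds $Y$ with torsion canonical bundle such that $H^i(Y,\cO_Y)=0$ for all $i>0$.
\end{theo}

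The second statement applies for example to Hilbert schemes of points on Enriques surfaces and, more generally, to nontrivial free quotients of Calabi--Yau manifolds of even dimension.

For an Enriques manifold of dimension $2n$ and index $d<n+1$, the structure sheaf has higher cohomology and, unlike for surfaces, both sides of the Riemann--Roch formula involve the Hodge class. We compute both and find that the two coefficients differ by a positive multiple of $d-1$. For $d=1$, the formula therefore says nothing. This is as it should be, since some moduli spaces of polarized K3 surfaces contain complete curves (\cite[Section~3]{bkps}).

Over a curve, the argument needs neither a polarization nor a K\"ahler metric on the total space.

\begin{theo}\label{thm:curve}
Let $\cY\to B$ be a proper holomorphic submersion onto a compact Riemann surface. If all fibers are Enriques manifolds, the family is locally trivial.
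\end{theo}

Theorem~\ref{main} has a counterpart on period domains. The periods of the deformations of a polarized Enriques manifold $(Y,H)$ form an open subset $D^0$ of a bounded symmetric domain $D$, on which an arithmetic group $\Gamma$ acts (see Section~\ref{sec:periods}). The dimension of $D$ is $m\coloneqq h^1(Y,T_Y)$.

\begin{theo}\label{thm:form}
There exists a meromorphic $\Gamma$-automorphic form $\Phi$ of positive weight on $D$ with neither zeros nor poles on $D^0$. Assume moreover that
\[
d=2\text{ and }m\ge3,\quad\text{or}\quad d\ge3\text{ and }m\ge2,\quad\text{or}\quad d\notin\{2,3,4,6\}\text{ and }m\ge1.
\]
Then $\Phi$ vanishes along a nonempty hypersurface of $D$. In particular, the polarized period map misses a hypersurface.
\end{theo}

This is less precise than Borcherds' result for surfaces: we do not prove that $\Phi$ is holomorphic and we do not determine its weight or its divisor. Related results were obtained by analytic torsion for K3 surfaces with an involution in \cite{yos}, and for fourfolds of $\mathrm{K3}^{[2]}$-type with an antisymplectic involution (which is never free) in \cite{ima}.

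In the last section, we turn to quotients of hyper-K\"ahler manifolds by nonsymplectic automorphisms with fixed points. They are the basic examples of the log Enriques (or singular Enriques) varieties of \cite{bcs,drtx}. Theorems~\ref{main} and~\ref{thm:curve} do not extend to them, however large the codimension of the singular locus is.

\begin{theo}\label{thm:sing}
Let $n\ge4$ be an integer prime to $3$. There exists a flat projective family $\cY\to B$ over a smooth projective curve, with infinitely many isomorphism classes of fibers, such that each fiber
\begin{itemize}
\item is the quotient of a hyper-K\"ahler manifold of dimension $2n$ by a nonsymplectic automorphism of order $3$;
\item has terminal singularities, is smooth outside a subset of codimension at least $n$, and has canonical class of order $3$.
\end{itemize}
Moreover, the family is a product locally analytically on $\cY$.
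\end{theo}

We work over $\C$ throughout.

\section{The Hodge bundle of a family of Enriques manifolds}\label{sec:hodge}

In this section, we prove that the Hodge bundle of a family of Enriques manifolds is torsion (Proposition~\ref{prop:torsion}) and we deduce Theorem~\ref{main}.

\subsection{Cohomology of the powers of the canonical bundle}

Let $Y$ be an Enriques manifold of dimension $2n$ and index $d$, let $\nu\colon X\to Y$ be its universal cover, and let $\sigma$ be a symplectic form on $X$. One has
\[
H^*(X,\cO_X)=\C[\bar\sigma]/(\bar\sigma^{n+1}).
\]
We recall some facts from \cite[Section~2]{os1}. If a nontrivial deck transformation multiplies $\sigma$ by $\xi$, the holomorphic Lefschetz formula gives $1+\bar\xi+\dots+\bar\xi^n=0$, hence $\xi\ne1$ and $\xi^{n+1}=1$. The deck group is therefore cyclic, the number
\[
r\coloneqq\frac{n+1}{d}
\]
is an integer, and a generator $g$ satisfies $g^*\sigma=\zeta\sigma$, where $\zeta$ is a primitive $d$th root of unity. Since $g$ multiplies $\sigma^n$ by $\zeta^{-1}$, the line bundle $\omega_Y$ has order $d$. Finally, $Y$ is K\"ahler and $H^2(Y,\cO_Y)=0$, so $Y$ is projective.

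\begin{lemm}\label{lem:coh}
Let $k\in\Z$. The space $H^i(Y,\omega_Y^{-k})$ has dimension $1$ if $i=2j$ with $0\le j\le n$ and $j\equiv k\pmod d$, and vanishes otherwise. In particular, $\chi(Y,\cO_Y)=r$. For $0\le k\le n$, the cup product
\[
H^2(Y,\omega_Y^{-1})^{\otimes k}\longrightarrow H^{2k}(Y,\omega_Y^{-k})
\]
is an isomorphism.
\end{lemm}

\begin{proof}
The pullback $\nu^*$ is compatible with cup products and identifies $H^i(Y,\omega_Y^{-k})$ with the $g$-invariant part of $H^i(X,\omega_X^{-k})$. The latter space vanishes for $i$ odd. For $i=2j$ with $0\le j\le n$, it is spanned by $\bar\sigma^j\otimes(\sigma^n)^{-k}$, on which $g$ acts by $\zeta^{-j-nk}=\zeta^{k-j}$. For $j=k$, this generator is the $k$th power of $\bar\sigma\otimes(\sigma^n)^{-1}$.
\end{proof}

Let now $\pi\colon\cY\to T$ be a smooth proper family, algebraic or analytic, over a reduced connected base. Assume that the fibers are connected and that the $d$th power of their canonical bundle is trivial. The {\em Hodge bundle}
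\[
\lambda\coloneqq\pi_*(\omega_{\cY/T}^{d})
\]
is a line bundle on $T$ and $\omega_{\cY/T}^d\simeq\pi^*\lambda$.

In the next lemma, Chern classes are taken in $\Pic(T)\otimes\Q$.

\begin{lemm}\label{lem:det}
If the fibers of $\pi$ are Enriques manifolds of dimension $2n$ and index $d$, the sheaves $R^i\pi_*\cO_\cY$ are locally free and
\[
\sum_i(-1)^ic_1(R^i\pi_*\cO_\cY)=-\frac{r(r-1)}{2n}\,c_1(\lambda).
\]
\end{lemm}

\begin{proof}
Write $\omega\coloneqq\omega_{\cY/T}$. By Lemma~\ref{lem:coh} and Grauert's theorem, all sheaves $R^i\pi_*(\omega^{-k})$ are locally free and their formation commutes with base change. In particular, $P\coloneqq R^2\pi_*(\omega^{-1})$ is a line bundle and the cup product gives isomorphisms
\begin{equation}\label{eq:cup}
P^{k}\simeq R^{2k}\pi_*(\omega^{-k})\qquad\text{for }0\le k\le n.
\end{equation}
We have $\omega^{-n}\simeq\omega\otimes\pi^*\lambda^{-r}$, and the trace map $R^{2n}\pi_*\omega\to\cO_T$ is an isomorphism. Taking $k=n$ in~\eqref{eq:cup}, we get
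\[
P^n\simeq\lambda^{-r}.
\]
By Lemma~\ref{lem:coh} again, the nonzero direct images of $\cO_\cY$ are the line bundles $R^{2dj}\pi_*\cO_\cY$, for $0\le j\le r-1$. Since $\omega^{-dj}\simeq\pi^*\lambda^{-j}$, taking $k=dj$ in~\eqref{eq:cup} gives $R^{2dj}\pi_*\cO_\cY\simeq P^{dj}\otimes\lambda^j$. Therefore,
\[
c_1(R^{2dj}\pi_*\cO_\cY)=j\Bigl(1-\frac{dr}{n}\Bigr)c_1(\lambda)=-\frac jn\,c_1(\lambda).
\]
The lemma follows by summing over $j$.
\end{proof}

\subsection{The Riemann--Roch relation}

The next proposition is due to Pappas for Enriques surfaces (\cite{pap}).

\begin{prop}\label{prop:torsion}
Let $\pi\colon\cY\to T$ be a smooth projective family over a normal quasi-projective variety. Assume that the fibers are either
\begin{itemize}
\item[\textnormal{(a)}] Enriques manifolds of index $d$, or
\item[\textnormal{(b)}] connected manifolds $Y$ such that $\omega_Y^d\simeq\cO_Y$ and $H^i(Y,\cO_Y)=0$ for all $i>0$.
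\end{itemize}
Then $\lambda$ has finite order in $\Pic(T)$.
\end{prop}

\begin{proof}
Since $T$ is normal, restriction to its smooth locus is injective on Picard groups, so we may assume that $T$ is smooth.

We use Hirzebruch's factorization of the Todd class. The identity
\[
\frac{x}{1-e^{-x}}=e^{x/2}\,\frac{x/2}{\sinh(x/2)}
\]
gives, for any vector bundle $E$,
\[
\td(E)=e^{c_1(E)/2}\,\widehat A(E),
\]
where $\widehat A(E)$ has nonzero components only in even codimensions. For a fiber $Y$ of $\pi$, the class $c_1(T_Y)$ is torsion, hence $\chi\coloneqq\chi(Y,\cO_Y)$ is equal to $\int_Y\widehat A(T_Y)$. In both cases (a) and (b), we have $\chi\ne0$, so $\dim(Y)$ is even.

Since $c_1(T_{\cY/T})=-\frac1d\pi^*c_1(\lambda)$, the Grothendieck--Riemann--Roch theorem (\cite[Theorem~15.2]{ful}) and the projection formula give
\[
\sum_i(-1)^i\ch(R^i\pi_*\cO_\cY)=e^{-c_1(\lambda)/2d}\;\pi_*\widehat A(T_{\cY/T})\qquad\text{in }\CH^*(T)\otimes\Q.
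\]
The relative dimension is even, hence $\pi_*\widehat A(T_{\cY/T})$ has no component in codimension $1$. Its component in codimension $0$ is $\chi$. We obtain
\begin{equation}\label{eq:grr}
\sum_i(-1)^ic_1(R^i\pi_*\cO_\cY)=-\frac{\chi}{2d}\,c_1(\lambda)\qquad\text{in }\Pic(T)\otimes\Q.
\end{equation}

In case (b), the left side is $0$ and $\chi=1$, so we are done. In case (a), we have $\chi=r$. Comparing~\eqref{eq:grr} with Lemma~\ref{lem:det} and using $dr=n+1$, we get
\begin{equation}\label{eq:final}
0=\Bigl(\frac r{2d}-\frac{r(r-1)}{2n}\Bigr)c_1(\lambda)=\frac{r(d-1)}{2nd}\,c_1(\lambda).
\end{equation}
Since $d\ge2$, the class $c_1(\lambda)$ vanishes in $\Pic(T)\otimes\Q$.
\end{proof}

\subsection{Moduli spaces}\label{sec:moduli}

We will use the following results from \cite[Theorem~1.13, Corollary~7.22, and Theorem~9.25]{vie}. Polarized manifolds with a given Hilbert polynomial whose canonical bundle has trivial $d$th power have a quasi-projective coarse moduli scheme. Let $\cM$ be an irreducible component of this scheme.
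\begin{itemize}
\item[(V1)] There exist a positive integer $p$ and an ample line bundle $L$ on $\cM$ whose pullback to the base of any family is $\lambda^p$.
\item[(V2)] There exist a normal variety $T$ and a polarized family over $T$ whose classifying morphism $\tau\colon T\to\cM$ is finite and surjective.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
Both classes of manifolds in the statement are stable under smooth projective deformations: the first because a K\"ahler deformation of a hyper-K\"ahler manifold is hyper-K\"ahler (\cite{bea}), the second because Hodge numbers and rational Chern classes are constant. Let $\cM$ be a connected component of the moduli space and let $(Y,H)$ be one of its points.

Since $\omega_Y$ is torsion, the deformations of $Y$ are unobstructed (\cite{ran}). Since $H^1(Y,\cO_Y)=H^2(Y,\cO_Y)=0$, the line bundle $H$ extends uniquely to every small deformation. Near $(Y,H)$, the space $\cM$ is therefore the quotient of a smooth germ by a finite group. It follows that $\cM$ is normal, hence irreducible.

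Take $L$ and $\tau\colon T\to\cM$ as in (V1) and (V2). By Proposition~\ref{prop:torsion}, the line bundle $\tau^*L$ has finite order. As $\cM$ is normal, there is a norm morphism $\Pic(T)\to\Pic(\cM)$, and it sends $\tau^*L$ to $L^{\deg(\tau)}$. Hence the ample line bundle $L$ has finite order. This means that $\cO_\cM$ is ample, that is, $\cM$ is quasi-affine.
\end{proof}

\section{Periods of Enriques manifolds}\label{sec:periods}

We recall the period domains of \cite{os2} in Section~\ref{sec:domains} and use them to prove Theorem~\ref{thm:curve}. We then describe the image of the polarized period map in Section~\ref{sec:image} and prove Theorem~\ref{thm:form} in Section~\ref{sec:form}.

\subsection{Period domains}\label{sec:domains}

Let $(Y,H)$ be a polarized Enriques manifold and let $X$, $\sigma$, $g$, and $\zeta$ be as in Section~\ref{sec:hodge}. We endow $\Lambda\coloneqq H^2(X,\Z)$ with the Beauville--Bogomolov--Fujiki form $q$ and we let $h\in\Lambda$ be the primitive ample class proportional to $\nu^*H$. It is $g$-invariant. Let $\Omega$ be the connected component containing $[\sigma]$ of
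\[
\{[x]\in\P(\Lambda\otimes\C)\mid q(x,h)=q(x,x)=0,\ q(x,\bar x)>0\},
\]
let $V\subset\Lambda\otimes\C$ be the $\zeta$-eigenspace of $g^*$, and set
\[
D\coloneqq\Omega\cap\P(V).
\]
The Hermitian form $q(x,\bar x)$ is positive on the span of $\sigma$, $\bar\sigma$, and $h$, and negative on its orthogonal complement. Hence $D$ is a domain of type IV if $d=2$ and a complex ball if $d\ge3$. In both cases, $q(x,\bar x)$ defines a metric with positive curvature on the tautological line bundle $\cO_D(-1)$.

The Kuranishi space of $Y$ is the fixed locus of $g$ in that of $X$. By the local Torelli theorem, the period map identifies it with a neighborhood of $[\sigma]$ in $D$ (\cite{os2}). In particular, $\dim(D)=h^1(Y,T_Y)=m$.

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Let $\pi\colon\cY\to B$ be the family. Its fibers are diffeomorphic, so they have the same index $d$. The Hirzebruch--Riemann--Roch formula holds on any compact complex manifold (\cite{as}) and gives
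\[
\chi(\cY,\cO_\cY)=\int_\cY\td(T_{\cY/B})\,\pi^*\td(T_B)=-\frac r{2d}\deg(\lambda)+r\,\chi(B,\cO_B),
\]
where we used the factorization of the Todd class as in the proof of Proposition~\ref{prop:torsion}. On the other hand, the Leray spectral sequence and Lemma~\ref{lem:det} give
\[
\chi(\cY,\cO_\cY)=-\frac{r(r-1)}{2n}\deg(\lambda)+r\,\chi(B,\cO_B).
\]
As in~\eqref{eq:final}, we conclude $\deg(\lambda)=0$.

The line bundle $\lambda$ carries the Hermitian metric $\|s\|^2\coloneqq\bigl(\int_{\cY_b}|s|^{2/d}\bigr)^d$. Over a small disk $\Delta\subset B$, the universal cover of $\pi^{-1}(\Delta)$ is a family of hyper-K\"ahler manifolds, with a holomorphic period map $\wp\colon\Delta\to D$. If $\sigma_b$ is a holomorphic family of symplectic forms, $(\sigma_b^n)^{\otimes d}$ is a frame of $\lambda$. By the Fujiki relation, its squared norm is a constant multiple of $q(\sigma_b,\bar\sigma_b)^{nd}$. The curvature of $\lambda$ on $\Delta$ is therefore the pullback by $\wp$ of a positive form on $D$. Its integral over $B$ is zero, hence $\wp$ is constant. By the local Torelli theorem, the family is locally trivial.
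\end{proof}

\subsection{The image of the period map}\label{sec:image}

A {\em marking} of a deformation $(X',h')$ of $(X,h)$ is an isometry $H^2(X',\Z)\simeq\Lambda$ obtained by parallel transport in polarized families. Let $G\subset O(\Lambda)$ be the monodromy group of $(X,h)$ and let $\cM_X$ be the component containing $(X,h)$ of the coarse moduli space of polarized hyper-K\"ahler manifolds. We need the global Torelli theorem in the following form (\cite{ver}, \cite[Theorems~1.3 and~1.10]{mar}).
\begin{itemize}
\item[(T1)] The group $G$ has finite index in the stabilizer of $h$ in $O(\Lambda)$, and the period map $\cM_X\to G\backslash\Omega$ is an algebraic open embedding.
\item[(T2)] Two marked deformations of $(X,h)$ with the same period in $\Omega$ are isomorphic as marked manifolds.
\end{itemize}
We denote by $\Omega^0\subset\Omega$ the inverse image of $\cM_X$.

Let $D^0\subset D$ be the set of periods of the universal covers of the polarized deformations of $(Y,H)$, marked by parallel transport along these deformations.

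We will use the following standard remark several times. A fiberwise automorphism of finite order of a smooth proper family can be linearized, relatively to the base, near each fixed point. Its fixed locus is thus smooth and proper over the base. In particular, {\em if the base is connected, a finite group acting fiberwise which acts freely on one fiber acts freely on all fibers.}

\begin{lemm}\label{lem:image}
One has $D^0=D\cap\Omega^0$.
\end{lemm}

\begin{proof}
The inclusion $D^0\subset D\cap\Omega^0$ is clear. The set $D\cap\Omega^0$ is the complement of a proper closed analytic subset of $D$, hence is connected. It is therefore enough to show that any point $x$ of $D\cap\Omega^0$ in the closure of $D^0$ is an interior point of $D^0$.

Let $(X_x,h)$ be the marked polarized manifold with period $x$. By the local Torelli theorem, we may view its Kuranishi space as a neighborhood $K$ of $x$ in $\Omega^0$. The moduli stack of polarized hyper-K\"ahler manifolds is a separated Deligne--Mumford stack. So we may choose $K$ so that the finite group $\Aut(X_x,h)$ acts on the Kuranishi family and the automorphism group of each polarized fiber is the stabilizer of the corresponding point of $K$.

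Let $U\subset K\cap D$ be a small ball around $x$ and pick $x'\in U\cap D^0$. By (T2), the fiber at $x'$ is the marked universal cover of a deformation $(Y',H')$ of $(Y,H)$. The deck transformation that corresponds to $g$ is induced by an element $\gamma\in\Aut(X_x,h)$, which has order $d$ and acts on $\Lambda$ as $g^*$. Thus $\gamma$ fixes $U$ pointwise and acts on the fibers of the restricted family $\cX_U\to U$. The group that it generates acts freely over $x'$, hence everywhere, and $\cX_U/\langle\gamma\rangle\to U$ is a family of Enriques manifolds.

Since $H^1(\cO)$ and $H^2(\cO)$ vanish on its fibers, $H'$ extends to this family. The extension is ample on each fiber, because its pullback has class a positive multiple of $h$. Hence $U\subset D^0$.
\end{proof}

\subsection{The automorphic form}\label{sec:form}

Let $\Gamma\subset G$ be the centralizer of $g^*$ and let $W\subset\Lambda\otimes\Q$ be the kernel of the $d$th cyclotomic polynomial evaluated at $g^*$. The space $W$ is a quadratic space over $\Q$ if $d=2$, and a Hermitian space over $\Q(\zeta)$ if $d\ge3$. By (T1), the group $\Gamma$ acts on $D$ through an arithmetic group of isometries of $W$.

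By \cite{bb}, the quotient $\cP\coloneqq\Gamma\backslash D$ is a Zariski open subset of a normal projective variety $\overline\cP$. For $k$ positive and sufficiently divisible, $\cO_D(-k)$ descends to $\cP$ and extends to an ample line bundle $\cL_k$ on $\overline\cP$. A {\em meromorphic automorphic form of weight $k$} is a rational section of $\cL_k$. The natural map $\cP\to G\backslash\Omega$ is algebraic (\cite{borel}), so Lemma~\ref{lem:image} shows that
\[
\cP^0\coloneqq\Gamma\backslash D^0
\]
is Zariski open in $\cP$ and comes with a morphism to $\cM_X$.

\begin{proof}[Proof of Theorem~\ref{thm:form}]
We apply (V2) to $\cM_X$ and pull back the resulting cover to $\cP^0$. We obtain a finite surjective morphism $T_1\to\cP^0$ and a polarized family of hyper-K\"ahler manifolds over $T_1$ with the corresponding periods. The scheme of automorphisms of this polarized family is finite over $T_1$. The automorphisms that generate a free action of $\Z/d\Z$ form an open and closed subset of it, which surjects onto $T_1$ by the definition of $D^0$. Let $T$ be the normalization of an irreducible component of that subset which dominates $\cP^0$.

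The morphism $\tau\colon T\to\cP^0$ is finite and surjective, and over $T$, we have a smooth projective family $f\colon\cX\to T$ of hyper-K\"ahler manifolds with a free fiberwise action of $\Z/d\Z$. Its quotient is a smooth projective family of Enriques manifolds, whose Hodge bundle is $(f_*\Omega^2_{\cX/T})^{nd}$. By Proposition~\ref{prop:torsion}, the line bundle $f_*\Omega^2_{\cX/T}$ has finite order.

For $k$ sufficiently divisible, $\cO_\Omega(-k)$ descends to $G\backslash\Omega$, and comparing its pullbacks gives $\tau^*\cL_k\simeq(f_*\Omega^2_{\cX/T})^k$. Taking norms, we see that $\cL_k$ has finite order on $\cP^0$. After replacing $k$ with a multiple, we can choose a nowhere vanishing algebraic section $\Phi$ of $\cL_k$ on $\cP^0$. This proves the first assertion.

Assume now $m\ge1$. Since $\cL_k$ is ample on $\overline\cP$, the rational section $\Phi$ vanishes along some prime divisor of $\overline\cP$. It remains to check that the boundary $\overline\cP\smallsetminus\cP$ contains no divisor under our hypotheses. It has dimension at most $1$ if $d=2$ and it is finite if $d\ge3$. Finally, if $d\notin\{2,3,4,6\}$, there is a primitive $d$th root of unity other than $\zeta$ and $\bar\zeta$. The corresponding eigenspace is orthogonal to $\sigma$, $\bar\sigma$, and $h$, hence negative definite. The Hermitian space $W$ is then anisotropic and the boundary is empty.
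\end{proof}

\begin{rema}
Since the ample line bundle $\cL_k$ is trivial on $\cP^0$, the variety $\cP^0$ is also quasi-affine.
\end{rema}

\section{Complete families of log Enriques varieties}\label{sec:sing}

We prove Theorem~\ref{thm:sing} by combining two known constructions. The first produces complete curves in the moduli space of smooth curves from the small boundary of its Satake compactification (see \cite[Chapter~2]{hm}). The second is Kond\=o's: it associates with a nonhyperelliptic curve of genus $4$ the triple cover of the quadric that contains its canonical model (\cite{kon}). This quadric may be a cone. We replace it with the ruled surface defined by a trigonal pencil, which is always smooth.

\begin{prop}\label{prop:k3}
There exists a smooth projective family of K3 surfaces $\cS\to B$ over a smooth projective curve, with nonconstant period map, endowed with a fiberwise nonsymplectic automorphism of order $3$.
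\end{prop}

\begin{proof}
The Satake compactification of the moduli space of smooth curves of genus $4$ is projective of dimension $9$. Its boundary and the hyperelliptic locus both have dimension $7$, so a general complete intersection curve avoids them. After a finite cover, we obtain a nonisotrivial family $\cC\to B$ of smooth nonhyperelliptic curves of genus $4$ over a smooth projective curve.

Every fiber has a line bundle of degree $3$ with $h^0\ge2$. Since the relative Brill--Noether locus is proper over $B$, we may assume, after another finite base change, that there is a line bundle on $\cC$ with this property on all fibers. On each fiber, it has $h^0=2$ by Clifford's theorem, and it has no base points because the fiber is not hyperelliptic. It therefore defines a finite flat morphism $\varphi\colon\cC\to\cR$ of degree $3$ onto a $\P^1$-bundle over $B$.

Let $\cV\coloneqq(\varphi_*\cO_\cC/\cO_\cR)^\vee$, a vector bundle of rank $2$ on $\cR$, and let $\cW\to\cR$ be the projective bundle of its rank-$1$ quotients. By the structure theorem for Gorenstein triple covers (\cite{ce}), $\cC$ embeds in $\cW$ as the zero locus of a section of $\cO_\cW(3)\otimes\det(\cV)^{-1}$. For $b\in B$, the equality $\chi(\cC_b,\cO_{\cC_b})=-3$ gives $\deg(\cV_b)=6$. Let $\xi$ be the tautological class on the Hirzebruch surface $\cW_b$ and let $F$ be the class of a fiber of its ruling. We have
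\[
\cC_b\sim3(\xi-2F)\qquad\text{and}\qquad K_{\cW_b}\sim-2(\xi-2F).
\]

The line bundle $\cN\coloneqq\omega_{\cW/B}(\cC)$ has class $\xi-2F$ on each $\cW_b$, hence $\cO_\cW(\cC)\otimes\cN^{-3}$ is the pullback of a line bundle on $B$. After a base change of degree divisible by $3$, this line bundle on $B$ is a cube. Twisting $\cN$ by a cube root, we may assume $\cO_\cW(\cC)\simeq\cN^3$.

Let $\cS\to\cW$ be the associated cyclic triple cover, branched along $\cC$. Since $\cW$ and $\cC$ are smooth and projective over $B$, so is $\cS$. The canonical class of $\cS_b$ is the pullback of $K_{\cW_b}+2(\xi-2F)$, which is trivial. Moreover,
\[
H^1(\cS_b,\cO_{\cS_b})=H^1(\cW_b,\cO_{\cW_b})\oplus H^1(\cW_b,\cN_b^{-1})\oplus H^1(\cW_b,\omega_{\cW_b})=0,
\]
because $\cW_b$ is rational and $\cN_b^{-1}$ has degree $-1$ on $F$. So $\cS_b$ is a K3 surface. The covering automorphism is nonsymplectic, since the quotient is rational.

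If the period map were constant, the family would be locally trivial by the local Torelli theorem. A K3 surface has no nonzero vector fields, so the covering automorphism would be locally constant, and so would its fixed curve $\cC_b$. This contradicts the choice of $\cC\to B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Let $\cS\to B$ be as in Proposition~\ref{prop:k3}. The relative Hilbert scheme $\cX\coloneqq\Hilb^n(\cS/B)$ is a smooth projective family of hyper-K\"ahler manifolds of dimension $2n$. Since $H^2(\cX_b,\Z)$ is the direct sum of $H^2(\cS_b,\Z)$ and the span of a Hodge class (\cite{bea}), its period map is nonconstant, and the induced automorphism $g$ of order $3$ multiplies the symplectic form $\sigma$ of each fiber by a primitive cube root of unity. Set
\[
\cY\coloneqq\cX/\langle g\rangle.
\]
This is a flat projective family over $B$ with fibers $\cX_b/\langle g\rangle$. Linearizing $g$ relatively to $B$ shows that it is a product locally analytically on $\cY$.

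Let $\gamma\in\{g,g^2\}$ and write $\gamma^*\sigma=\zeta\sigma$. At a fixed point of $\gamma$, the tangent space of $\cX_b$ has a symplectic basis of eigenvectors. Its eigenvalues form $n$ pairs $(\alpha,\beta)$ with $\alpha\beta=\zeta$, so each pair contains a primitive cube root of unity. It follows that the fixed locus has codimension at least $n$ and that the age of $\gamma$ is at least $n/3>1$. By the Reid--Tai criterion (\cite{rei}), $\cY_b$ has terminal singularities.

The map $\cX_b\to\cY_b$ is \'etale in codimension $1$ and, since $3\nmid n$, the automorphism $g$ acts nontrivially on $\sigma^n$. The canonical class of $\cY_b$ therefore has order $3$, and $\cX_b$ is the associated cyclic cover. In particular, $\cY_b$ determines $\cX_b$, hence its period up to the countable group of isometries of the lattice. The period map takes uncountably many values, so there are infinitely many isomorphism classes among the $\cY_b$.
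\end{proof}

\begin{rema}
When $n\equiv2\pmod3$, the algebra $H^*(\cY_b,\cO_{\cY_b})$ is that of an Enriques manifold of dimension $2n$ and index $3$, and the Hodge bundle of $\cY\to B$ has positive degree. The argument of Section~\ref{sec:hodge} breaks down at formula~\eqref{eq:grr}, to which the singular locus adds a correction term.
\end{rema}

\end{document}
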